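# Square Symmetry and Critical Energy of Anisotropic Subdiffractive Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the fourth-order amplitude equation for waves in a blinking square lattice, whose solitons have so far been obtained numerically and by a trial-function approximation. We prove that its Hamiltonian has minimizers exactly when the energy is at least a critical value $N_c<7$, and that they form a stable set. All ground states are symmetric in both diagonals. Those with propagation constant $\mu\ge 25/32$, and all minimizers with energy $N\ge 8$, have precisely the symmetry of the square. The small-amplitude ground state is unique, checkered and linearly unstable.

PACS numbers: 05.45.Yv, 42.65.Tg

## 1. Introduction

A potential which is periodic in both space and time can suppress the ordinary diffraction of a wave packet. Fourth derivatives then enter the envelope equation at leading order, and their competition with the Kerr nonlinearity produces subdiffractive solitons [1].

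In a square lattice these derivatives are anisotropic. Herrero, Barashenkov, Alexeeva and Staliunas [2] studied this case by simulations and a square-symmetric Ansatz. They observed stable solitons which become checkered as the energy is lowered, and were surprised to find no stable solitons of small amplitude. Their methods do not prove stability, or exclude less symmetric solitons with a lower Hamiltonian.

Later work shows that the symmetry cannot be taken for granted. Rearrangement in Fourier space yields symmetric ground states when the dispersion increases with the wavenumber [3,4]. Without monotonicity it yields only the central symmetry $u(-\vec r)=u(\vec r)$ [5]. In the isotropic counterpart of the present model the rotational symmetry is in fact broken [6,7]. Energy thresholds have been established for equations whose fourth-order term is isotropic [8,9]. In stationary lattices, small solitons are known to approach a Townes profile, and asymptotic expansions predict their instability [10].

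Our purpose is to prove the existence, stability and symmetry of the anisotropic solitons, and to explain the absence of small stable ones. In contrast to Refs. [3,4], we deal with a dispersion surface that has four separate minima. We therefore use two other arguments. One adapts Lieb's reflection positivity [11] to the quartic nonlinearity. The other is an inequality that gains a factor from parity in each coordinate.

Section 2 introduces the model and states the results. Reflections in the diagonals are treated in section 3, and reflections in the axes in section 4. Section 5 deals with small amplitudes and section 6 with the critical energy. Conclusions are drawn in section 7.

## 2. The macroscopic model

In a potential proportional to $\cos(\Omega_0t)(\cos x+\cos y)$, the envelope of the Bloch mode is modelled by [1,2]

$$A_t=i\left[d_2\nabla^2+\partial_x^4+\partial_y^4-|A|^2\right]A .\tag{1}$$

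Unless stated otherwise we take $d_2=1$, the regime emphasized in Ref. [2]. Solitons $A=e^{-i\mu t}u$ satisfy $Lu=|u|^2u$, where $L$ has the symbol

$$L(\xi,\eta)=a(\xi)+a(\eta)+\lambda,\qquad a(\xi)=(\xi^2-\tfrac12)^2,\qquad \lambda=\mu-\tfrac12>0 .\tag{2}$$

Let $Q(u)=\int L|\hat u|^2$, with the unitary Fourier transform. Equation (1) conserves the energy and the Hamiltonian,

$$N=\|u\|_2^2,\qquad H=Q(u)-\lambda N-\tfrac12\|u\|_4^4 .$$

These do not depend on $\lambda$. They control the $H^2$ norm, because $\|u\|_4^4\le C\|u\|_2^3\|u\|_{H^2}$. Since $H^2$ is an algebra, the evolution is globally defined in $H^2$.

A *ground state* is a minimizer of

$$S(\lambda)=\inf_{u\ne0}\frac{Q(u)}{\|u\|_4^2},\tag{3}$$

normalized so that $Q(u)=\|u\|_4^4=S^2$. It solves $Lu=|u|^2u$. We use two known facts.

(i) A normalized minimizing sequence for (3) has a subsequence that converges in $H^2$ after translations [12].

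(ii) A ground state is smooth and exponentially localized. After a translation and a phase rotation it is real, with $u(-\vec r)=u(\vec r)$ and $\hat u\ge0$ (Theorems 2 and 3 of Ref. [5]).

We call such a ground state *centred*. Its transform is analytic, hence positive almost everywhere, and the equation makes it positive everywhere. Thus $|u|$ attains its maximum only at the origin. The function $u$ is itself real-analytic, by elliptic regularity [13].

Let $R$ be the Townes profile, the positive radial solution of $-\nabla^2R+R=R^3$, and let $N_T=\int R^2\approx11.70$. Our results are the following.

**(A)** *For every $\mu>1/2$, each centred ground state satisfies $u(x,y)=u(y,x)=u(-y,-x)$. Every Euclidean symmetry of $|u|^2$ is a symmetry of the square.*

**(B)** *For $\mu\ge25/32$, each centred ground state is also even in $x$ and in $y$. Its symmetry group is therefore exactly that of the square. For $d_2=0$ and $d_2=-1$ this holds for all $\mu>0$.*

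**(C)** *For small $\lambda$ the centred ground state is unique, square-symmetric and linearly unstable. As $\lambda\to0$,*

$$u=\tfrac43\sqrt\lambda\,R\!\left(\sqrt{\lambda/2}\;\vec r\right)\cos\frac{x}{\sqrt2}\cos\frac{y}{\sqrt2}+O_{L^2}(\sqrt\lambda),\qquad N\to\tfrac89N_T,\qquad \frac{dN}{d\mu}\to-2\kappa ,$$

*where $\kappa>0$ is given by (21).*

**(D)** *There is a number $N_c$, with $27/8<N_c<7$, such that $H$ has a minimizer at energy $N>0$ if and only if $N\ge N_c$. The minimizers are ground states with $\mu\ge\mu_c$, for some constant $\mu_c>1/2$. For each $N\ge N_c$, including $N_c$ itself, they form an orbitally stable set in $H^2$. For $N\ge8$ they all have exactly the symmetry of the square.*

No symmetry is imposed on the competitors or on the perturbations.

## 3. Macroscopic solitons: diagonal symmetry

We regard a centred ground state as an integral kernel and write its Schmidt decomposition,

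$$u(x,y)=\sum_js_jf_j(x)g_j(y),\qquad s_j>0 ,$$

with real orthonormal systems $\{f_j\}$ and $\{g_j\}$. Central symmetry lets us choose $f_j$ and $g_j$ both even or both odd. Since the symbol is a sum,

$$Q(u)=\sum_js_j^2\,[e(f_j)+e(g_j)],\qquad e(f)=\int(a+\lambda/2)|\hat f|^2 .\tag{4}$$

In particular $f_j,g_j\in H^2(\mathbb R)$. We introduce two competitors,

$$u_1=\sum s_jf_j(x)f_j(y),\qquad u_2=\sum s_jg_j(x)g_j(y).$$

Formula (4), applied to their tails, shows that all three series converge in $H^2$, and hence uniformly and in each $L^p$ with $p\ge2$. It also gives $Q(u_1)+Q(u_2)=2Q(u)$.

For $J=(i,j,k,l)$ put $s_J=s_is_js_ks_l$, $F_J=\int f_if_jf_kf_l$ and $G_J=\int g_ig_jg_kg_l$. Then

$$\|u\|_4^4=\sum s_JF_JG_J,\qquad \|u_1\|_4^4=\sum s_JF_J^2,\qquad \|u_2\|_4^4=\sum s_JG_J^2 .$$

The Cauchy–Schwarz inequality and (3) yield

$$S^2=\|u\|_4^4\le\|u_1\|_4^2\|u_2\|_4^2\le S^{-2}Q(u_1)Q(u_2)\le S^{-2}Q(u)^2=S^2 .\tag{5}$$

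Equality holds throughout. Hence $u_1$ and $u_2$ are ground states, and $\sum s_J(F_J-G_J)^2=0$. The function $u_1$ is centrally symmetric, so the unique maximum of its modulus is at the origin. As $u_1(0,0)\ge0$, it is centred.

It remains to show that $u$ itself is symmetric. Let $\mathcal F$ and $\mathcal G$ be the closed spans of the $f_j$ and the $g_j$ in real $L^2$. Let $V:\mathcal G\to\mathcal F$ be the isometry with $Vg_j=f_j$.

If $h\perp\mathcal F$, integrating $u_1$ against $h$ in either variable gives zero. Each term of $L$ acts on one variable only, so

$$0=\langle Lu_1,h\otimes h\rangle=\langle u_1^3,h\otimes h\rangle=\sum s_is_js_k\langle f_if_jf_k,h\rangle^2 .$$

Thus $f_if_jf_k\in\mathcal F$, and likewise $g_ig_jg_k\in\mathcal G$. The equalities $F_J=G_J$ now say that $V(g_ig_jg_k)=f_if_jf_k$. By continuity, $V(g_ig_jh)=f_if_j\,Vh$ for all $h\in\mathcal G$.

Consider the central sections

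$$\gamma=u(0,\cdot)=\sum s_jf_j(0)g_j,\qquad \varphi=u_1(0,\cdot)=\sum s_jf_j(0)f_j=V\gamma .$$

Uniform convergence gives $V(\gamma^2h)=\varphi^2Vh$. Consequently

$$\int p(\gamma^2)\,hh'=\int p(\varphi^2)\,Vh\,Vh',\qquad h,h'\in\mathcal G,\tag{6}$$

for every polynomial $p$. A finite measure on a bounded interval is determined by its moments, so (6) holds for all bounded Borel functions $p$.

Take $h=h'=\gamma$ and $p(s)=s^{-1}\mathbf 1_{s>t^2}$. This shows that $\{|\gamma|>t\}$ and $\{|\varphi|>t\}$ have equal measure for every $t>0$. Both sections are even, decay, and have positive transforms, so their moduli have a unique and nondegenerate global maximum at zero. For $t$ just below the common maximum, the two sets are therefore the same interval $(-r,r)$. Hence $\gamma=\varphi>0$ near zero.

With $p=\mathbf 1_{s>t^2}$, equation (6) becomes $\int_{-r}^rhh'=\int_{-r}^rVh\,Vh'$ for all small $r$. We differentiate in $r$. On one fixed neighbourhood of zero this gives $g_j=f_j$ for the even modes (take $h=g_j$, $h'=\gamma$), and $g_ig_j=f_if_j$ for pairs of odd modes.

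Now split

$$u=v+w,\tag{7}$$

where $v$ is even and $w$ is odd in each variable separately. Split $u_1=v_1+w_1$ in the same way. We have shown that $v=v_1$ and $w^2=w_1^2$ near the origin. By analyticity, $v=v_1$ and $w=\pm w_1$ everywhere, with a fixed sign. Hence $u(x,y)=u(y,x)$, and central symmetry supplies the other diagonal.

Finally, a Euclidean symmetry of $u^2$ fixes the origin and, by analyticity, preserves $u$. It then preserves $L=\widehat{u^3}/\hat u$, and so $\xi^4+\eta^4$. Only the symmetries of the square do this, which proves (A).

The argument applies to any even polynomial $a$ of degree at least four with $2a+\lambda>0$. It thus covers $d_2=0,-1$, and separable diffraction of higher order.

## 4. Macroscopic solitons: square symmetry

Having obtained the diagonal reflections, we need to show that $w=0$ in (7). Put

$$b(\xi)=\sqrt{2a(\xi)+\lambda},\qquad q(f)=\int b|\hat f|^2,\qquad m=\sqrt{2\mu}.$$

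Note that $b(\xi)b(\eta)\le L(\xi,\eta)$.

Beckner's inequality on the line [14] reads $\|f\|_4^4\le c_B\|\hat f\|_{4/3}^4$, with $c_B=2/(3\sqrt3\,\pi)$. Combining it with Hölder's inequality, as in Ref. [15], and using $\int b^{-2}=\pi/(m\sqrt{m-1})$, we get

$$\|f\|_4^4\le K\,q(f)^2,\qquad K^{-2}=\tfrac{27}{4}m^2(m-1).\tag{8}$$

Let $f$ be real and even, and $g$ real and odd. Applying (8) to $f+g$ gives

$$\int(f^4+6f^2g^2+g^4)\le K\,[q(f)+q(g)]^2 .\tag{9}$$

The left side is at least $8\int f^2g^2$. Replacing $(f,g)$ by $(tf,g/t)$ and optimizing in $t$, we find $8\int f^2g^2\le4Kq(f)q(g)$. Adding this to (9),

$$\int(f^4+14f^2g^2+g^4)\le K\left[q(f)^2+6q(f)q(g)+q(g)^2\right].\tag{10}$$

The right side of (10) has the same coefficients as the left side of (9), so we can use one inequality in $x$ and the other in $y$. The outcome, for any real $v,w\in H^2$ with the parities in (7), is

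$$\int(v^4+14v^2w^2+w^4)\,d\vec r\le K^2\,[Q(v)+Q(w)]^2 .\tag{11}$$

To verify (11), let $n(y)=q(v(\cdot,y))$ and $\bar n(y)=q(w(\cdot,y))$. By (10), the left side is at most $K\int(n^2+6n\bar n+\bar n^2)\,dy$. The transform $\tilde v(\xi,y)$ in $x$ is real and even in $y$. Put

$$Q_v=\int b(\xi)\,q(\tilde v(\xi,\cdot))\,d\xi=\int b(\xi)b(\eta)|\hat v|^2\le Q(v).$$

Then $n=\int f_\xi^2\,d\nu(\xi)$, where $d\nu=Q_v^{-1}b(\xi)q(\tilde v(\xi,\cdot))\,d\xi$ is a probability measure, and $f_\xi$ is the multiple of $\tilde v(\xi,\cdot)$ with $q(f_\xi)=Q_v$. In the same way $\bar n=\int g_{\xi'}^2\,d\bar\nu(\xi')$, with real odd $g_{\xi'}$ and $q(g_{\xi'})\le Q(w)$. By Jensen's inequality,

$$n^2+6n\bar n+\bar n^2\le\iint\left(f_\xi^4+6f_\xi^2g_{\xi'}^2+g_{\xi'}^4\right)d\nu\,d\bar\nu .$$

Integration in $y$ and (9) complete the proof of (11).

For a ground state, $Q(v)+Q(w)=S^2=\int(v^4+6v^2w^2+w^4)$. Hence (11) gives

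$$S^2\ge\tfrac{27}4m^2(m-1).\tag{12}$$

Suppose now that $w\ne0$. Let $\alpha=Q(v)/S^2$ and $\beta=Q(w)/S^2$, so that $\alpha+\beta=1$. Positivity of $\hat u$ implies $|\hat w|\le\hat v$, and so $\beta\le\alpha$. Define

$$I_0=\frac{\int v^4}{\alpha^2S^2},\qquad I_1=\frac{\int v^2w^2}{\alpha\beta S^2},\qquad I_2=\frac{\int w^4}{\beta^2S^2}.$$

By (3), $I_0\le1$. Multiplying $Lu=u^3$ by $v$ and integrating gives $\alpha I_0+3\beta I_1=1$, that is, $\beta(3I_1-1)=\alpha(1-I_0)$. Therefore

$$3I_1-1\ge1-I_0\ge0,\qquad I_2\ge I_1^2/I_0\ge\tfrac19 .$$

We apply (11) to $\sqrt{5/\alpha}\,v$ and $\sqrt{3/\beta}\,w$:

$$64K^2S^2\ge25I_0+210I_1+9I_2\ge51+135I_1\ge96 .$$

Thus *a ground state can lack the square symmetry only if*

$$S^2\ge\tfrac{81}{8}m^2(m-1).\tag{13}$$

We exclude (13) with trial functions $f(x)f(y)$. Normalize and dilate a profile $f$ so that $\|f\|_2=1$ and $\|f'\|_2^2=\rho$. Then $\|f''\|_2^2=\sigma\rho^2$ and $\|f\|_4^8=\tau\rho$, where $\sigma$ and $\tau$ depend only on the shape. By (3),

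$$S^2\le\frac{(2\sigma\rho^2-2\rho+\mu)^2}{\tau\rho}.$$

With $\rho=tm$ and $z=1/m$, condition (13) fails whenever

$$\left(2\sigma t^2+\tfrac12-2tz\right)^2<\tfrac{81}8\tau t\,(1-z).\tag{14}$$

The left side is convex in $z$ and the right side is linear, so it suffices to check the ends of an interval.

A Gaussian has $\sigma=3$ and $\tau=1/\pi$. For $t=1/5$, inequality (14) follows from $(0.74-0.4z)^2<0.644(1-z)$. This holds at $z=0$ and at $z=3/5$.

Our second shape is

$$f=e^{-|x|}\left(\cos2x+\tfrac12\sin2|x|\right).\tag{15}$$

Before normalization it has $\int f^2=9/10$, $\int f'^2=5/2$, $\int f''^2=25/2$ and $\int f^4=383/640$. Hence $\sigma=9/5$ and $\tau>0.1965$. For $t=3/10$, inequality (14) follows from $(0.824-0.6z)^2<0.596(1-z)$. This holds at $z=3/5$ ($0.2153<0.2384$) and at $z=4/5$ ($0.1184<0.1192$).

So $w=0$ for $z\le4/5$, that is, for $\mu\ge25/32$.

For $d_2\le0$ the symbol increases strictly with $|\xi|$, and the argument of Ref. [4] applies. Symmetric-decreasing rearrangement of $\hat u$ in $\xi$ does not decrease $\|\hat u*\hat u\|_2$, by Riesz's inequality. It strictly lowers $Q$ unless it leaves $\hat u$ unchanged. Hence $u$ is even in $x$, and section 3 supplies the remaining symmetries. This proves (B).

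## 5. The small-amplitude limit

Let $\varepsilon=\sqrt\lambda$ and $u=\varepsilon U(X,Y)$, where $(X,Y)=\varepsilon\vec r/\sqrt2$. Then

$$\mathcal LU=U^3,\qquad \mathcal L=1+\frac{(\varepsilon^2\partial_X^2+1)^2+(\varepsilon^2\partial_Y^2+1)^2}{4\varepsilon^2}.\tag{16}$$

We work with real, centrally symmetric functions and the norm $\|U\|_\varepsilon^2=\langle U,\mathcal LU\rangle$. In these variables

$$M(\lambda)\equiv\frac{S^2}{2\lambda}=\min\frac{\|U\|_\varepsilon^4}{\|U\|_4^4}.\tag{17}$$

We begin with the limiting profile. The symbol of $\mathcal L$ is at least $1+p^2/4$, where $p$ is the distance to the nearest of the points $(\pm1,\pm1)/\varepsilon$. Split $U=U^\flat+U^\sharp$, where $U^\flat$ contains the wavevectors with $p\le\varepsilon^{-1/2}$. The Hausdorff–Young and Hölder inequalities give

$$\|U\|_4\le C\|U\|_\varepsilon,\qquad \|U^\sharp\|_4\le C\varepsilon^{1/4}\|U^\sharp\|_\varepsilon ,$$

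with $C$ independent of $\varepsilon$.

Put $\theta_1=X/\varepsilon$ and $\theta_2=Y/\varepsilon$. Write $U^\flat=\sum h_ne_n$, where

$$(e_1,e_2,e_3,e_4)=2(\cos\theta_1\cos\theta_2,\ \sin\theta_1\cos\theta_2,\ \cos\theta_1\sin\theta_2,\ \sin\theta_1\sin\theta_2).$$

The envelopes $h_n$ are real, with spectra in the disc of radius $\varepsilon^{-1/2}$. Under $\vec r\to-\vec r$, the functions $h_1,h_4$ are even and $h_2,h_3$ are odd. In quartic integrals the fast phases average out exactly, so

$$\|U^\flat\|_\varepsilon^2=(1+o(1))\|h\|_{H^1}^2,\qquad \|U^\flat\|_4^4=\int\left[\tfrac94|h|^4-3(h_1h_4-h_2h_3)^2\right].\tag{18}$$

Recall that $\int|\nabla R|^2=N_T$, that $\int R^4=2N_T$, and that $\|h\|_{H^1}^4\ge2N_T\|h\|_4^4$ [16]. The optimizers are constant vectors times translates of $R$, and optimizing sequences are compact up to translations [12,16]. (The vector case follows from $|\nabla|h||\le|\nabla h|$.) Also $\hat R>0$ [5].

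Equation (18) gives $\liminf M\ge\frac89N_T$. The trial function $U_0=\frac23Re_1$ gives the opposite bound. Hence $M\to\frac89N_T$.

For ground states it follows that $\|U^\sharp\|_\varepsilon\to0$. Along subsequences, $h$ approaches translates of $\vec cR$ in $H^1$, with $|\vec c|=2/3$ and $c_1c_4=c_2c_3$. The last relation says that the four plane waves in $\sum c_ne_n$ have equal amplitudes, namely $1/3$. Each spectral peak of $|\hat U|$ therefore tends to $\hat R/3$. Since $\hat U=|\hat U|$, we conclude that $\|U-U_0\|_\varepsilon\to0$.

Next we linearize about $U_0$. Up to errors that vanish in norm, the form $\mathcal L-3U_0^2$ coincides with $\mathcal L$ on the $\sharp$ component. By (18), it acts on $h_1,\dots,h_4$ diagonally, as

$$-\nabla^2+1-cR^2,\qquad c=3,\ 1,\ 1,\ \tfrac13 .$$

For $c=3$ the kernel is spanned by the odd functions $R_X,R_Y$ [16]. For $c=1$ the operator, which we call $T$, is nonnegative, and its kernel is spanned by the even function $R$. For $c=1/3$ it is positive. Each operator is thus invertible on the relevant parity class. Being compact perturbations of $-\nabla^2+1$, they remain uniformly invertible under the spectral cut-off.

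So $\mathcal L-3U_0^2$ has a uniformly bounded inverse from the dual norm to $\|\cdot\|_\varepsilon$. By the contraction principle, (16) has at most one solution in a small fixed ball about $U_0$. The centred ground state is therefore unique, and must equal its reflection in either axis.

We now find the correction to $M$. Write $C_{jk}=\cos j\theta_1\cos k\theta_2$. Direct substitution gives

$$\mathcal LU_0-U_0^3=-\tfrac23\varepsilon(R_{XXX}e_2+R_{YYY}e_3)+\tfrac16\varepsilon^2(R_{XXXX}+R_{YYYY})e_1-\tfrac4{27}R^3(3C_{31}+3C_{13}+C_{33}).\tag{19}$$

To leading order, $\mathcal L$ multiplies $C_{31}$ and $C_{13}$ by $16/\varepsilon^2$, and $C_{33}$ by $32/\varepsilon^2$. A third harmonic with a Schwartz envelope thus has norm $O(1/\varepsilon)$ and dual norm $O(\varepsilon)$. Let

$$U_1=\tfrac23\varepsilon\left(e_2T^{-1}R_{XXX}+e_3T^{-1}R_{YYY}\right)+\varepsilon^2R^3\left(\frac{C_{31}+C_{13}}{36}+\frac{C_{33}}{216}\right).$$

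Then $\|U_1\|_\varepsilon=O(\varepsilon)$, and $U_0+U_1$ solves (16) up to $O(\varepsilon^2)$ in the dual norm. Uniform invertibility gives $\|U-U_0-U_1\|_\varepsilon=O(\varepsilon^2)$, which includes the profile stated in (C).

The functional $W=2\|U\|_\varepsilon^2-\|U\|_4^4$ is stationary at the ground state, where it equals $M$. Therefore

$$M=W(U_0)+2\langle\mathcal LU_0-U_0^3,U_1\rangle+O(\varepsilon^3)=\tfrac89N_T-\kappa\lambda+O(\lambda^{3/2}),\tag{20}$$

where

$$\kappa=\tfrac49\left[4\langle R_{XXX},T^{-1}R_{XXX}\rangle-D\right]+\tfrac{37}{2916}\int R^6,\qquad D=\|R_{XX}\|_2^2 .\tag{21}$$

The sign of $\kappa$ can be found analytically. Radial symmetry gives $D=\frac38\|\nabla^2R\|_2^2$, and $\|\nabla R\|_2=\|R\|_2$ implies $\|\nabla R\|_2\le\|\nabla^2R\|_2$. Since $(-\nabla^2+1)R_X=3R^2R_X$,

$$\langle R_X,TR_X\rangle=\tfrac13\left(\|\nabla^2R\|_2^2+\|\nabla R\|_2^2\right)\le\tfrac{16}9D .$$

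By Cauchy–Schwarz, $\langle R_{XXX},T^{-1}R_{XXX}\rangle\ge D^2/\langle R_X,TR_X\rangle\ge\frac9{16}D$. Hence $\kappa>\frac59D>0$.

To differentiate (20), replace $\lambda$ by $\lambda(1+s)$ while keeping $\varepsilon$ fixed. Equation (16) becomes $\mathcal LU+sU=U^3$. The implicit function theorem provides a solution for $|s|\le s_0$, with $s_0$ and the bounds on all $s$-derivatives independent of $\varepsilon$. This solution is the centred ground state, which is continuous in $\lambda$ by (i) and uniqueness.

The remainder in (20), as a function of $s$, is thus $O(\lambda^{3/2})$ and has a bounded seventh derivative. By the Landau–Kolmogorov inequality, its first two derivatives are $O(\lambda^{15/14})$. Hence $M'\to-\kappa$ and $\lambda M''\to0$. Differentiating the stationary value $2Q(u)-\|u\|_4^4=S^2$ gives $N=(\lambda M)'$. Consequently $N\to\frac89N_T$ and $N'\to-2\kappa$.

Instability follows by the Vakhitov–Kolokolov argument [17]. Let $L_-=L-u^2$ and $L_+=L-3u^2$. By (3) and Hölder's inequality, $L_-\ge0$. Its lowest eigenvalue is simple because $\widehat{u^2}>0$ (Theorem 1 of Ref. [5]), so its kernel is spanned by $u$.

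The function $\chi=\partial_\lambda u-(N'/2N)u$ is orthogonal to $u$. From $L_+\partial_\lambda u=-u$ we get

$$\langle\chi,L_+\chi\rangle=\frac{N'}2-2\left(\frac{N'}{2N}\right)^2\int u^4<0 .$$

Thus $L_-^{1/2}L_+L_-^{1/2}$, a relatively compact perturbation of $L_-^2$, has an eigenvalue $-\Gamma^2<0$. The linearization of (1) then has a mode growing as $e^{\Gamma t}$. This proves (C).

## 6. The critical energy

We reduce the minimization of $H$ to a problem in one variable, using the duality between the two notions of ground state [18]. As an attained infimum of increasing linear functions, $S(\lambda)$ is concave and strictly increasing. By (12) and (20), it maps $(0,\infty)$ onto itself.

Given any $u$ of energy $N$, choose $\lambda$ so that $S(\lambda)=\|u\|_4^2$. Then

$$H(u)=\lambda\,(M(\lambda)-N)+\left[Q(u)-S\|u\|_4^2\right].\tag{22}$$

The square bracket is nonnegative and vanishes only on ground states.

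Conversely, fix any $\lambda$ and multiply a ground state by a constant so that its energy is $N$. The resulting function has $H=S\|u\|_4^2-\frac12\|u\|_4^4-\lambda N\le\lambda(M-N)$. Hence the infimum of $H$ at energy $N$ is

$$H_{\min}(N)=\inf_{\lambda>0}\lambda\,(M(\lambda)-N),\tag{23}$$

and it is attained exactly when the infimum on the right is attained.

The trial function $\sqrt Nf(x)f(y)$, with the shape (15) and $\rho=7/18$, gives

$$H_{\min}(N)\le\tfrac4{15}N-0.0382\,N^2 .\tag{24}$$

This is negative at $N=7$, so $\inf M<7$. On the other hand, (12) gives $M\ge27m^2/[4(m+1)]$, which exceeds $27/8$ and tends to infinity with $\lambda$. At the other end, $M(0+)=\frac89N_T\ge3\pi>7$. (The two-dimensional form of (8), with the weight $1+k^2$, gives $2N_T\ge1/(\pi c_B^2)=27\pi/4$.)

Therefore $M$ attains its minimum,

$$N_c=\min_{\lambda>0}M(\lambda),\qquad \tfrac{27}8<N_c<7 .$$

Let $\lambda_c=\mu_c-\frac12>0$ be the smallest point at which it does so. For $N<N_c$ the infimum in (23) is zero and is not attained. For $N\ge N_c$ it is attained, and only at points $\lambda\ge\lambda_c$. Indeed, for $\lambda<\lambda_c$ we have $\lambda(M-N)>\lambda_c(N_c-N)$.

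Stability is proved in the manner of Cazenave and Lions [19]. The set of minimizers is bounded in $H^2$, and $\|u\|_4^2\ge S(\lambda_c)$ on it. Suppose it were unstable. Then there would be solutions that start arbitrarily close to it and later reach states $u_n$ at a fixed small distance $\delta$.

For small $\delta$, the norms $\|u_n\|_4$ are bounded above and away from zero, even when $N=N_c$. The corresponding values $\lambda_n$ in (22) therefore converge, along a subsequence, to some $\lambda>0$. By the conservation laws and (23), the square bracket in (22) tends to zero. Fact (i) makes $u_n$ converge to a minimizer after translations, which is a contradiction.

Finally, let $N\ge8$ and suppose that a minimizer lacks the square symmetry. Then $m<5/4$ by (B), and (13) gives

$$-H_{\min}=\lambda N-\tfrac12S^2\le\frac{m^2-1}2N-\frac{81}{16}m^2(m-1).$$

At $N=8$ the right side is largest for $m=290/243$, where it is below $0.303$. Hence $-H_{\min}<0.303+\frac9{32}(N-8)$. But (24) gives $-H_{\min}\ge0.311+0.344(N-8)$. This contradiction completes the proof of (D).

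## 7. Conclusions

We have proved that the macroscopic model has a stable set of solitons at every energy from $N_c<7$ upwards. The critical energy is reached at a finite amplitude. As $\mu\to1/2$, the energy of the ground state rises to $\frac89N_T\approx10.4$ and the soliton is unstable. This accounts for the missing small solitons of Ref. [2], and shows that stability is lost strictly above the threshold $\mu=0.5$ reported there.

The square symmetry, assumed in the Ansatz of Ref. [2], follows from the minimization itself for $\mu\ge25/32$, for $\mu$ close to $1/2$, and for all minimizers with $N\ge8$. For the remaining ground states we have proved the two diagonal reflections, and the axial reflections remain open. Our results do not exclude locally stable solitons with $N<N_c$. They concern equation (1), and we have not proved their counterparts for the microscopic model.
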